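\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}
\def\PP{\mathcal{P}}
\def\BB{\mathcal{B}}
\def\HH{\mathcal{H}}
\def\EE{\mathcal{E}}
\def\LL{\mathcal{L}}
\def\eps{\varepsilon}

\begin{document}

\title[Optimal volume bounds for hyperbolic polyhedra]{Optimal combinatorial volume bounds for non--obtuse hyperbolic polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the volume of a non--obtuse hyperbolic polyhedron in terms of its numbers of vertices of degree $3$ and $4$, with best possible coefficients. The lower bound applies to the combinatorial types of right--angled polyhedra. It is attained by a two--parameter family and is asymptotically sharp for every ratio of the two numbers. In particular, L\"obell polyhedra have asymptotically the least volume per vertex among compact right--angled polyhedra. The proof combines a variational principle for circle patterns with a decomposition along $5$--circuits.
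\end{abstract}

\maketitle

\section{Introduction}

By Andreev's theorem \cite{andreev}, a non--obtuse hyperbolic polyhedron $\PP$ of finite volume is determined by its $1$--skeleton and its dihedral angles, and its vertices have degree $3$ or $4$. Volume formulas are known for special families, such as orthoschemes \cite{kellerhals}, antiprisms \cite{thurston} and the L\"obell polyhedra $\LL_n$ \cite{vesnin}. In general one looks for estimates in terms of the numbers $N_3$ and $N_4$ of vertices of each degree. For polyhedra without prismatic $4$--circuits, Theorem 1.1 of Atkinson's paper \cite{atkinson} states that
\begin{equation}\label{old}
\frac{4N_4+N_3-8}{32}V_8<\vol(\PP)<\frac{2N_4+3N_3-2}{4}V_8+\frac{15N_3+20N_4}{16}V_3 .
\end{equation}
Here $V_3\approx1.014942$ and $V_8\approx3.663862$ are the volumes of the regular ideal tetrahedron and octahedron.

Using a theorem of Belletti \cite{belletti}, Egorov and Vesnin \cite{evupper} have since improved the upper bound. Their leading term for trivalent polyhedra is $\frac52V_3N_3$. Better upper bounds for right--angled polyhedra are in \cite{volpoly,abev}. The lower bound comes from the right--angled case \cite{volpoly}. To our knowledge it has not been improved for compact or mixed polyhedra, and it is the one used in \cite{evmin,evspectra}.

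We find the best coefficients on both sides. Let $\Lambda$ be the Lobachevsky function, and put
$$G=\frac{V_8}4\approx0.915966,\qquad H=2\Lambda\Big(\frac\pi8\Big)+2\Lambda\Big(\frac{3\pi}8\Big)\approx1.505762,$$
\begin{align*}
B_1&=\frac{5V_3}{16}(N_3-2)+\Big(H-\frac{5V_3}8\Big)(N_4-2),\\
B_2&=\frac{H-G}2(N_3-2)+G\,(N_4-2).
\end{align*}
Then $B_1\geq B_2$ exactly when $N_3\geq 2N_4-2$. Let $\EE$ be the right--angled tetragonal trapezohedron, whose two apexes are ideal.

\begin{theorem}\label{main}
Let $\PP$ be a non--obtuse hyperbolic polyhedron of finite volume. Then
$$\vol(\PP)<\frac{3V_3}2N_3+\frac{V_8}2N_4 .$$
If $\PP$ has the combinatorial type of a right--angled polyhedron of finite volume other than $\EE$, then
$$\vol(\PP)\geq\max\{B_1,B_2\}.$$
\end{theorem}

The exception $\EE$ has volume $2G$, which exceeds $B_2$ and is less than $B_1$ by about $0.071$. The coefficients of $(N_3,N_4)$ in the lower bound of \eqref{old} are about $(0.114,\,0.458)$. In $B_1$ they are $(0.317,\,0.871)$, and in $B_2$ they are $(0.295,\,0.916)$. For ideal right--angled polyhedra, the bound $G(N_4-2)$ of \cite{volpoly} is better than $B_2$ by an additive constant.

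\begin{theorem}\label{sharp}
\begin{enumerate}
\item If $N_3$ is even, $N_4\geq3$ and $2\leq N_3\leq 2N_4-2$, then the least volume of a right--angled polyhedron with these vertex numbers is exactly $B_2$.
\item For each $r\in[2,\infty]$ there is a sequence of right--angled polyhedra with $N_3\to\infty$, $N_3/N_4\to r$ and $\vol-B_1$ bounded. For $r=\infty$ they may be taken compact.
\item Neither coefficient in the upper bound can be decreased.
\end{enumerate}
\end{theorem}

Egorov and Vesnin \cite{evspectra} showed that the ratios $\vol(\PP)/N_3$ of compact right--angled polyhedra are discrete below $V_8/32$ and dense in $[5V_3/16,5V_3/8]$. They asked what happens in between.

\begin{corollary}\label{spectrum}
A compact right--angled polyhedron with $N$ vertices satisfies
$$\vol(\PP)>\frac{5V_3}{16}N-2.378.$$
Hence for each $c<5V_3/16$ only finitely many have $\vol(\PP)/N\leq c$. The least ratio is attained only by the dodecahedron.
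\end{corollary}

For trivalent polyhedra other than the tetrahedron, the hypothesis of our lower bound says that there are no prismatic $3$-- or $4$--circuits. This is stronger than the hypothesis of \eqref{old}, and some strengthening is necessary. Proposition~\ref{counter} shows that the lower bound in \eqref{old} fails when prismatic $3$--circuits are allowed, and Corollary~\ref{pieces} gives a substitute for trivalent polyhedra.

The lower bound is proved by induction. As in Inoue's work on compact right--angled polyhedra \cite{inoue}, we either remove an edge or cut along a circuit, but we must know how much volume each step accounts for. For this we write the volume as the maximum of a concave function of angles. This is a dual form of Colin de Verdi\`ere's principle \cite{cdv} for Thurston's circle patterns \cite[\S13.7]{thurston}, in the manner of Rivin \cite{rivin} and Bobenko--Springborn \cite{bs}. It replaces the theorem of Agol, Storm and Thurston \cite{ast} used in \cite{atkinson,inoue}. It also lets us cut along surfaces that contain edges, dividing a right angle into two angles $\pi/4$. This is what preserves the sharp constant.

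Section~\ref{nerves} sets up the combinatorics, and Section~\ref{angles} proves the variational principle. Section~\ref{removal} estimates the change of volume when a cusp is removed, and Section~\ref{five} treats $5$--circuits. The lower and upper bounds are proved in Sections~\ref{lower} and \ref{upper}. Section~\ref{examples} contains the examples.

\section{Nerves and Andreev's theorem}\label{nerves}

Let $\PP$ be right--angled of finite volume. We call its ideal vertices \emph{cusps}. The \emph{nerve} of $\PP$ is the triangulation $K$ of $S^2$ whose vertices are the faces and the cusps of $\PP$. Two faces are adjacent if they share an edge, and a cusp is adjacent to the four faces containing it. We write $x\sim y$ for adjacency and $d(x)$ for degree, and we pass freely between $\PP$ and $K$. A $4$-- or $5$--\emph{circuit} of $K$ is a cycle of that length without chords.

We use Andreev's theorem in the following form, due to Erokhovets \cite{erokhovets}.

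\begin{theorem}\label{and}
A triangulation of $S^2$ with more than four vertices is a nerve if and only if
\begin{enumerate}
\item[(N1)] every $3$--cycle bounds a triangle,
\item[(N2)] every $4$--circuit is the link of a vertex, and
\item[(N3)] no two vertices of degree $4$ are adjacent.
\end{enumerate}
The cusps are the vertices of degree $4$. If there are at least $8$ vertices, then \textup{(N3)} follows from \textup{(N1)} and \textup{(N2)}.
\end{theorem}

A face is \emph{large}, or of type L, if its degree is at least $6$. Otherwise it has degree $5$ and is \emph{small}. A small face is of type Q if it has one cusp and of type T if it has two. A face of type T is a triangle with angles $0,0,\pi/2$, and its \emph{base} is the neighbor containing both cusps.

Three polyhedra play a special role.
\begin{itemize}
\item $\BB$ is the triangular bipyramid, with $(N_3,N_4)=(2,3)$.
\item $\HH$ has $(N_3,N_4)=(4,3)$. Its faces are an ideal triangle, three faces of type T along its sides, and three faces of type Q.
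\item $\EE$ has $(N_3,N_4)=(8,2)$. Its cusps $\omega,\omega'$ have links $(e_1,\dots,e_4)$ and $(f_1,\dots,f_4)$, and $e_i\sim f_i,f_{i+1}$. All its faces are of type Q.
\end{itemize}

\begin{lemma}\label{common}
\begin{enumerate}
\item Opposite vertices in the link of a cusp have no common neighbors except the cusp and the other two vertices of the link.
\item Let $x_\pm$ be non--adjacent neighbors of $x$ with a common neighbor $h\neq x$. Then $x_-,x,x_+$ have a common neighbor which is either $h$ or a cusp adjacent to $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), a further common neighbor would give a $4$--circuit through the cusp, contradicting (N2) and (N3). For (2), apply (N2) to $(x_-,x,x_+,h)$.
\end{proof}

Let $\eta$ be a cusp with link $(a,u,b,v)$. To \emph{open $\eta$ along $ab$} is to delete $\eta$ and add the edge $ab$. We call $u$ and $v$ the \emph{ends}. The inverse operation \emph{closes} the edge $ab$; geometrically, it shrinks an edge of $\PP$ to a cusp, as in \cite{kolpakov}.

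\begin{lemma}\label{openclose}
\begin{enumerate}
\item If $abu$ and $abv$ are triangles of a nerve and $a,b,u,v$ are faces, then closing $ab$ gives a nerve.
\item Opening $\eta$ along $ab$ preserves \textup{(N1)}. The new $4$--circuits come from the $5$--circuits through $a,\eta,b$. If there are none, the result is a nerve.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), a $4$--circuit through the new cusp would give a common neighbor of $u,v$ other than $a,b$. Then $d(a)=4$ by Lemma~\ref{common}(2), which is false. The only other new $4$--circuit is the link of the new cusp.

In (2), the first two claims follow from Lemma~\ref{common}(1). The link of a small end is a $5$--circuit through $a,\eta,b$. So if there are no such circuits, both ends are large and (N3) is preserved.
\end{proof}

A $5$--circuit is \emph{essential} if each of its two open sides contains at least two faces.

\begin{lemma}\label{inessential}
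Suppose that a side of a $5$--circuit contains at most one face. Then it contains exactly one, this face is small, and every other vertex of the side is a cusp adjacent to it and to three consecutive vertices of the circuit.
\end{lemma}

\begin{proof}
Since there are no chords, the side is nonempty and each cusp in it has a neighbor in it. By (N3) this neighbor is the face. The other three neighbors of the cusp are consecutive on the circuit. Rerouting the circuit through these cusps gives the link of the face.
\end{proof}

\section{Angle structures and volume}\label{angles}

Consider a plane $\Pi$ and three mutually orthogonal planes on one side of it, at distances $\ell_1,\ell_2,\ell_3>0$. The feet $p_i\in\Pi$ of the common perpendiculars satisfy $\cosh d(p_i,p_j)=\coth\ell_i\coth\ell_j$. By the law of cosines, the angles of the triangle $p_1p_2p_3$ are given by
\begin{equation}\label{cos}
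\cos\alpha_i=\cos\varphi_{ij}\cos\varphi_{ik},\qquad \tan\varphi_{ij}=\frac{\sinh\ell_i}{\cosh\ell_j}.
\end{equation}
Conversely, an acute triangle determines the $\ell_i$. So $\ell\mapsto\alpha$ is a diffeomorphism from $(0,\infty)^3$ onto the interior of
$$\Delta=\{\alpha\in[0,\pi/2]^3 \mid \alpha_1+\alpha_2+\alpha_3\leq\pi\}.$$

The \emph{cell} with angles $\alpha$ is the region over the triangle between $\Pi$ and the three planes. It has edges of lengths $\ell_i$ with dihedral angles $\alpha_i$, and its other dihedral angles are right. Cells and their volumes $C(\alpha)$ extend continuously to $\partial\Delta$:
\begin{itemize}
\item if $\alpha_i=0$, then $\ell_i=0$ and the $i$th plane is asymptotic to $\Pi$;
\item if $\alpha_i=\pi/2$, then $\ell_i=\infty$ and the $i$th plane has shrunk to a cusp;
\item if $\sum\alpha_i=\pi$, then $\Pi$ has shrunk to a cusp, and we measure the $\ell_i$ from a horosphere.
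\end{itemize}

Schl\"afli's formula gives $dC=-\frac12\sum\ell_i\,d\alpha_i$, so $\partial\alpha/\partial\ell$ is symmetric. It is everywhere nonsingular, and by \eqref{cos} it tends to $\sqrt2\,I$ as $\ell\to0$. Hence it is positive definite, and $C$ is concave on $\Delta$. Therefore
\begin{equation}\label{tangent}
C(\alpha')\leq C(\alpha)-\frac12\sum_{\ell_i<\infty}\ell_i(\alpha'_i-\alpha_i).
\end{equation}
Here we require that $\alpha_i'=\pi/2$ whenever $\ell_i=\infty$, and that $\sum\alpha_i'=\pi$ if $\sum\alpha_i=\pi$.

Fix a vertex $w$ of a nerve, called the \emph{apex}. A vertex is \emph{inner} if it is neither equal nor adjacent to $w$. A triangle is \emph{inner} if its vertices are. An \emph{assignment} gives each inner triangle $T$ angles $\alpha^T\in\Delta$, and its \emph{volume} is $\vol(\alpha)=\sum_TC(\alpha^T)$. We call $\pi/2-\alpha^T_x$ the \emph{weight} of $T$ at $x$. An \emph{angle structure} is an assignment in which the weights at each inner vertex $x$ add up to $(d(x)-4)\pi/2$.

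An inner vertex has $0,1,2$ or $3$ neighbors in the link of $w$, and then lies in $0,2,3$ or $4$ triangles that are not inner. So the condition says that its angle sum is $2\pi,\pi,\pi/2$ or $0$, respectively.

\begin{proposition}\label{max}
For any apex, $\vol(\PP)$ is the maximal volume of an angle structure.
\end{proposition}

\begin{proof}
Let $w$ be a face, with plane $\Pi$. Its neighbors are orthogonal to $\Pi$, so $\PP$ lies over $w$. Let $\ell_x$ be the distance from $\Pi$ to an inner vertex $x$, and let $p_x\in w$ be the foot of the perpendicular. In the four cases above, $p_x$ is an interior point, a point of a side, a finite vertex, or a cusp of $w$.

Since $\PP$ is non--obtuse, each face and edge contains the point of its plane or line nearest to $\Pi$. So the walls over the segments $p_xp_y$, for $x\sim y$, cut $\PP$ into one cell for each inner triangle. This gives the \emph{geometric} angle structure $\alpha$, of volume $\vol(\PP)$. For any other angle structure $\alpha'$, add up \eqref{tangent} over all triangles. The linear terms cancel at each vertex.

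If $w$ is a cusp, use a horosphere in place of $\Pi$. All angle structures have the same total angle, so all their triangles are Euclidean, and the same argument applies.
\end{proof}

Put $g(\varphi)=\Lambda(\varphi)+\Lambda(\pi/2-\varphi)=\int_0^\varphi\log\cot t\,dt$. The cell $(\varphi,\pi/2-\varphi,\pi/2)$ consists of two orthoschemes with two ideal vertices each, so
\begin{equation}\label{kite}
C(\varphi,\pi/2-\varphi,\pi/2)=g(\varphi)/2.
\end{equation}
In particular $\vol(\EE)=4C(\pi/4,\pi/4,\pi/2)=2G$.

In the cell $(0,\varphi,\pi/2)$ we have $\sinh\ell_2=\tan\varphi$, so Schl\"afli's formula gives $C(0,\varphi,\pi/2)=g(\pi/4-\varphi/2)$. The cells $(0,0,\pi/2)$ and $(0,0,0)$ are $\BB$ and $\HH$, and $\HH$ is also a double of the cell $(0,\pi/4,\pi/2)$. Finally, $\vol(\LL_n)=nC(2\pi/n,\pi/4,\pi/4)$ by symmetry, and $\vol(\LL_n)/n\to5V_3/4$ by the formula of \cite{vesnin}. Thus
\begin{equation}\label{values}
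\begin{gathered}
C(0,0,\tfrac\pi2)=G,\qquad C(0,\tfrac\pi4,\tfrac\pi2)=\tfrac12H,\\
C(0,0,0)=H,\qquad C(0,\tfrac\pi4,\tfrac\pi4)=\tfrac54V_3.
\end{gathered}
\end{equation}

Now let the apex be a face, and let $v$ be an inner face lying in $n$ inner triangles, with angle sum $\theta_0$. In the geometric structure, replace $\ell_v$ by $\lambda\geq\ell_v$ and keep the other $\ell_x$ fixed. By \eqref{cos}, the angle sum $\Theta(\lambda)$ at $v$ increases from $\theta_0$ to $n\pi/2$. Let $\lambda(\theta)$ be the inverse function.

\begin{lemma}\label{gain}
\begin{enumerate}
\item If $\alpha'$ is an angle structure except that its angle sum at $v$ is $\theta_0+\pi/2$, then
$$\vol(\PP)-\vol(\alpha')\geq\frac12\int_{\theta_0}^{\theta_0+\pi/2}\lambda(\theta)\,d\theta .$$
\item The function $(\sec(\theta/n)-1)/\sinh^2\lambda(\theta)$ is nonincreasing.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing \eqref{tangent} over the modified cells gives $\vol(\alpha')\leq S(\lambda)-\frac12(\theta_0+\frac\pi2)\lambda$, where $S(\ell_v)=\vol(\PP)+\frac12\theta_0\ell_v$. By Schl\"afli's formula, $S'=\Theta/2$. Integrate by parts and let $\Theta(\lambda)$ increase to $\theta_0+\pi/2$. This proves (1).

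Put $s=\sinh\lambda$. For an angle $\alpha$ at $v$, formula \eqref{cos} gives
$$\tan\alpha\,\frac{d\alpha}{d\log s}=\sin^2\varphi_{vj}+\sin^2\varphi_{vk}\leq2(1-\cos\alpha).$$
So $d\alpha/d\log s\leq q(\alpha)$, where
$$q(\alpha)=\frac{2(1-\cos\alpha)}{\tan\alpha}=2\sin\alpha-2\tan\frac\alpha2.$$
Since $q$ is concave, $d\Theta/d\log s\leq nq(\Theta/n)$. The derivative of $\log(\sec\alpha-1)$ is $2/q(\alpha)$, and (2) follows.
\end{proof}

\section{Removing a cusp}\label{removal}

Let $(\beta,\eps)$ be either of the pairs
\begin{align*}
(\beta_1,\eps_1)&=(\tfrac58V_3,\ H-\tfrac54V_3)\approx(0.63434,\ 0.23708),\\
(\beta_2,\eps_2)&=(H-G,\ 2G-H)\approx(0.58980,\ 0.32617).
\end{align*}
Both satisfy
\begin{equation}\label{pairs}
\beta\leq\tfrac58V_3,\qquad 2\beta+\eps=H,\qquad\beta+\eps\leq G.
\end{equation}
A right--angled polyhedron has $F=N_3/2+N_4+2$ faces, so the corresponding bound $B_i$ equals
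$$\Psi(\PP)=\beta(F-5)+\eps(N_4-2).$$
We have $\vol(\EE)\geq\Psi(\EE)-\kappa$, where $\kappa=0.072$ for the first pair and $\kappa=0$ for the second. By \eqref{values} and \eqref{pairs}, $\vol\geq\Psi$ for $\BB$ and $\HH$.

Let $\eta$ be a cusp with link $(a,u,b,v)$. Its cross--section is a rectangle. Let $\rho$ be the distance between the sides $u$ and $v$, divided by the distance between $a$ and $b$. Put
\begin{gather*}
I_L(\rho)=\frac12\int_0^{\pi/2}\arcsinh(\rho\theta)\,d\theta,\qquad I_T(\rho)=\frac12\int_0^{\pi/2}\arcsinh(\rho\tan\theta)\,d\theta,\\
I_Q(\rho)=\frac12\int_0^{\pi/2}\arcsinh\big(\rho\sqrt{2\sec\theta-2}\big)\,d\theta .
\end{gather*}
These functions are increasing, and $I_T(1)=G$. Evaluating the integrals gives
\begin{equation}\label{numbers}
\begin{aligned}
I_L(0.4)&>0.239,& I_L(0.56)&>0.3269,& I_L(1)&>0.53,\\
I_Q(1)&>0.74,& I_Q(1/0.56)&>1.04,& I_Q(2.5)&>1.24,\\
&& I_T(1/0.56)&>1.22,& I_T(2.5)&>1.42.
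\end{aligned}
\end{equation}

\begin{proposition}\label{cusp}
Suppose that no essential $5$--circuit passes through $a,\eta,b$. If $u$ and $v$ are both small, suppose also that $a$ and $b$ are large. Open $\eta$ along $ab$, and then contract the edge from each end of type T to its remaining cusp. The result is the nerve of a polyhedron $\PP^*$, and the following table holds.
$$\begin{array}{c|cccccc}
\text{types of }u,v&LL&LQ&LT&QQ&QT&TT\\ \hline
\Psi(\PP)-\Psi(\PP^*)=&\eps&\beta&\beta+\eps&2\beta-\eps&2\beta&2\beta+\eps\\
\vol(\PP)-\vol(\PP^*)\geq&I_L(\rho)&I_Q(\rho)&I_T(\rho)&I_Q(\rho)&I_T(\rho)&\frac53V_3
\end{array}$$
\end{proposition}

\begin{proof}
\emph{The nerve.} By Lemmas~\ref{openclose} and \ref{inessential}, each $4$--circuit created by the opening encloses either a small end, or an end of type T together with its other cusp. If no end has type T, we therefore have a nerve.

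Suppose that $u$ has type T, say with base $b$. Let $u$ have link $(\eta,b,\eta',p,a)$, and let $\eta'$ have link $(u,b,z,p)$. The contraction creates a vertex $\xi$ with link $(a,b,z,p)$. By Lemma~\ref{common}(1), $a\not\sim z$, so (N1) is preserved, and the common neighbors of $b,p$ in $K$ are $u,\eta',z$.

We claim that $p$ is the only common neighbor of $a,z$ in $K$. Otherwise, by Lemma~\ref{common}(2), there is another one $h$ with $h\sim p$. We have $h\neq v$ because $d(a)\geq5$. So $(a,\eta,b,z,h)$ is a $5$--circuit with the faces $u,p$ on one side, and $v$ is the only face on the other side. By Lemma~\ref{inessential}, $v$ is small and is adjacent to $h$ or to $z$. Then $d(a)=5$ or $d(b)=5$, respectively, contrary to hypothesis.

It follows that no $4$--circuit passes through $\xi$ and three old vertices. Suppose that $v$ also has type T and a $4$--circuit passes through both new vertices. Its other two vertices are then opposite in both links. Comparing their common neighbors in $K$, we see that they are $a,z$ and that the same vertex $p$ serves for $u$ and for $v$. This gives $d(a)=4$, which is false.

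So no $4$--circuit passes through a new vertex. In particular, no neighbor of a new vertex has degree $4$. Thus (N2) and (N3) hold. The first row of the table follows by counting faces and cusps.

\emph{All cases but TT.} Take $u$ as apex, with $u$ and $v$ ordered as in the table. The geometric structure of $\PP^*$ with apex $u$ gives an assignment $\alpha'$ for $K$ of volume $\vol(\PP^*)$. If $v$ has type T, one inner triangle has been collapsed; we give it the angle $\pi/2$ at $v$ and at the cusp, and $0$ at its third vertex, so it has volume $0$. Now Lemma~\ref{gain} applies with $\theta_0=\ell_v=0$.

Place $\eta$ at infinity in the upper half--space, with the vertical planes $u,v$ at distance $1$. The inner neighbors of $v$ are hemispheres centered along the side $v$, of radii $r_j=1/\cosh\ell_j$, where $r_j=0$ for a cusp. Consecutive ones are orthogonal, so $\sum_j(r_j^2+r_{j+1}^2)^{1/2}=1/\rho$. By \eqref{cos}, $\Theta(\lambda)/\sinh\lambda\to1/\rho$ as $\lambda\to0$. Lemma~\ref{gain}(2) now gives
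$$\sinh\lambda(\theta)\geq n\rho\sqrt{2\sec(\theta/n)-2}\geq\rho\theta.$$
If $v$ is small, then $n=1$. If $v$ has type T, then \eqref{cos} gives $\sinh\lambda(\theta)=\rho\tan\theta$. This proves the stated bounds.

\emph{The case TT.} Keep the notation above for $u$. Let $\eta''$ be the second cusp of $v$, and let $p''$ be the fifth neighbor of $v$. Take $\eta'$ as apex for $K$ and $\xi$ as apex for $\PP^*$. The vertex $p''$ is inner, since $a$ and $b$ are large, $a\not\sim z$ and $b\not\sim p$.

The inner triangles of $K$ are those of $\PP^*$, those containing $a$, and $(p'',v,\eta'')$. Use the geometric structure of $\PP^*$ on the first kind. Give the others weight $\pi/2$ at $a$ or at $p''$, respectively, and weight $0$ elsewhere, so that they have volume $0$. All weight sums are now correct, except that $a$ has $\pi/2$ too much and $v$ has $\pi/2$ too little.

Consider the four triangles
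$$(a,v,\eta),\qquad(a,v,h),\qquad(p'',v,\eta''),\qquad(a,p'',h').$$
If the base of $v$ is $a$, take $h=h'=\eta''$. If it is $b$, take $h=p''$, and let $h'$ be the neighbor of $a$ following $v,p''$. This vertex is inner because $a$ is large. Change the weights on each of the four triangles to $(\pi/3,\pi/6,0)$, in the order written. The result is an angle structure. By \eqref{kite}, its volume is $\vol(\PP^*)+2g(\pi/6)=\vol(\PP^*)+\frac53V_3$.
\end{proof}

\section{Decomposition along $5$--circuits}\label{five}

A vertex of a $5$--circuit is \emph{thin} on a side if it has exactly one neighbor in that side. It is \emph{special} if it is thin on some side. A cusp is thin on both sides, and a face is thin on at most one.

An essential $5$--circuit is \emph{taut} if the single neighbor of each thin face is a face. Any essential $5$--circuit can be made taut by rerouting it through the offending cusps. One that passes through two cusps is taut by (N3).

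\begin{lemma}\label{cut}
Let a taut circuit have $n$ special vertices. Coning off its two closed sides gives nerves $R_1,R_2$, each with fewer faces than $\PP$. Two vertices that are thin on the same side are not adjacent, and
\begin{gather*}
\vol(\PP)\geq\vol(R_1)+\vol(R_2),\\
\Psi(R_1)+\Psi(R_2)=\Psi(\PP)+(2-n)(\beta-\eps).
\end{gather*}
\end{lemma}

\begin{proof}
Condition (N1) is clear. By Lemma~\ref{common}(2) and tautness, a $4$--circuit through the cone vertex is the link of a thin vertex. This gives (N2), and (N3) follows because $R_i$ has at least $8$ vertices. The thin vertices are cusps of $R_i$, so they are not adjacent.

Together $R_1$ and $R_2$ have $F+7-n$ faces and $N_4+n$ cusps, which gives the formula for $\Psi$. Now take the apex on the circuit. The inner triangles of $K$ are those of $R_1$ and $R_2$. For a vertex of the circuit, the degrees satisfy $(d_1-4)+(d_2-4)=d-4$. So the geometric structures of $R_1$ and $R_2$ form an angle structure for $K$.
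\end{proof}

From now until the end of the proof of Theorem~\ref{right}, we assume that $\PP\neq\EE$ is right--angled with $\vol(\PP)<\Psi(\PP)$, and that $(F,N_4)$ is lexicographically least with these properties. Every smaller polyhedron then satisfies $\vol\geq\Psi$, except $\EE$, which satisfies $\vol\geq\Psi-\kappa$.

Let $R$ be a nerve with a face $w$ of type T, whose link is $(b,\xi,x,x',\xi')$ with base $b$. With apex $b$, the angle sums at $x$ and $x'$ are $0$. Let $W_R(\theta,\theta')$ be the maximal volume of an assignment that is an angle structure except that these sums are $\theta$ and $\theta'$. This is a concave function on the convex set where such assignments exist. One may think of it as the volume after $\xi$ and $\xi'$ have been opened to edges of $w$ with dihedral angles $\theta$ and $\theta'$.

\begin{proposition}\label{cap}
Let $R$ have fewer faces than $\PP$, and let $\theta,\theta'\in\{0,\pi/4\}$. Unless $R=\BB$ and $\theta=\theta'=\pi/4$, the value $W_R(\theta,\theta')$ is defined and
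$$W_R(\theta,\theta')\geq\Psi(R)-\frac{2\eps}\pi(\theta+\theta').$$
\end{proposition}

\begin{proof}
We induct on the number of faces. Let $y,y'$ be opposite to $w$ in the links of $\xi,\xi'$. Since faces have degree at least $5$, we have $y\neq y'$, $y\not\sim x'$ and $y'\not\sim x$.

If $y\sim y'$, then $(y,x,x',y')$ is the link of a cusp and $R=\BB$. In this case $W_R(\theta,\theta')=C(\theta,\theta',\pi/2)$, and the claim follows from \eqref{values} and \eqref{pairs}. Assume now that $y\not\sim y'$.

\emph{Case 1: $x$ and $x'$ are large.} A $5$--circuit through $w,\xi,y$ would contain $\xi'$ or $x'$. The first possibility gives $y\sim y'$, and the second gives $d(x)=5$ by Lemma~\ref{common}(2). So opening $\xi$ along $wy$ gives a nerve. It is not $\EE$, since $x'$ is large. Its geometric structure shows that $W_R(\pi/2,0)\geq\Psi(R)-\eps$. The same bound holds at $(0,\pi/2)$, and $W_R(0,0)\geq\Psi(R)$. The claim follows by concavity.

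\emph{Case 2: one of them, say $x$, is small.} Let $x$ have link $(w,\xi,y,z,x')$. If $z$ is a cusp, put $\zeta=z$ and $\theta''=0$. Otherwise close the edge $xz$ to a cusp $\zeta$ and put $\theta''=\pi/4$.

The circuit $(x',\zeta,y,b,\xi')$ has the faces $w,x$ on one side. On the other side lie the neighbors of $\zeta$ and $\xi'$, which are distinct faces because $y\not\sim y'$. So the circuit is taut. Coning off this second side gives a nerve $R'$ with one face fewer than $R$. The cone vertex has type T and base $x'$, and
\begin{equation}\label{drop}
\Psi(R)-\Psi(R')=\beta+\eps-\frac{4\eps}\pi\theta''.
\end{equation}

Suppose first that $R'=\BB$ and $\theta''=\theta'=\pi/4$. Then $R=\HH$, the face $x'$ is small, and $W_R(\theta,\theta')=C(\theta,\theta',0)$. For $\theta=\pi/4$, this is $\frac54V_3\geq\Psi(R)-\eps$. For $\theta=0$, we exchange the roles of $x$ and $x'$, which avoids this situation. So we may assume that the induction hypothesis applies to $W_{R'}(\theta'',\theta')$.

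Double $R$ along $w$, and denote mirror images by bars. If $\theta=\pi/4$, open $\xi$ along $y\bar y$. If $\theta'=\pi/4$, open $\xi'$ along $y'\bar y'$. A $5$--circuit obstructing either opening would have to cross the mirror a second time. This would force $y=y'$, $y\sim x'$, $y'\sim x$ or $y\sim y'$. So the result is a nerve $\widehat R$. Its geometric structure with apex $b$ may be taken symmetric, by concavity. Restricting it to one half gives
$$W_R(\theta,\theta')\geq\tfrac12\vol(\widehat R).$$

Now give $\widehat R$ the apex $x'$. Its inner triangles are those of $R'$, their mirror images, and the following middle triangles:
$$(b,y,\bar y)\ \text{ if }\theta=\pi/4,\qquad (b,y,\xi)\text{ and }(b,\bar y,\xi)\ \text{ if }\theta=0.$$
On both copies of $R'$, use a maximizer for $W_{R'}(\theta'',\theta')$. On the middle triangles, put the angle $0$ at $b$, the angle $\theta''$ at $y$ and $\bar y$, and the angle $\pi/2$ at $\xi$. The angle sums are $2\theta''$ at $y$ and $\bar y$, $2\theta'$ at $b$, and $\pi$ at $\xi$. These are the required values, so we have an angle structure.

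By \eqref{values}, the middle triangles have total volume $\frac54V_3$, $H$ or $2G$, according as two, one or none of $\theta,\theta''$ equal $\pi/4$. By \eqref{pairs} and Proposition~\ref{max},
$$\tfrac12\vol(\widehat R)\geq W_{R'}(\theta'',\theta')+\beta+\eps-\frac{2\eps}\pi(\theta+\theta'').$$
The claim follows from \eqref{drop} and the induction hypothesis.
\end{proof}

\begin{proposition}\label{nofive}
The polyhedron $\PP$ has no essential $5$--circuit.
\end{proposition}

\begin{proof}
\emph{Step 1.} Suppose that a taut circuit $(b,c,x,x',c')$ has $c$ and $c'$ special. By Lemma~\ref{cut}, the vertices $b,x,x'$ are faces. If $c$ is a cusp, put $\xi=c$ and $\theta=0$. Otherwise close the edge from $c$ to its single neighbor on its thin side, call the new cusp $\xi$, and put $\theta=\pi/4$. Define $\xi'$ and $\theta'$ from $c'$ in the same way.

The circuit $(b,\xi,x,x',\xi')$ is taut in the new nerve. By Lemma~\ref{cut}, it gives nerves $R_1,R_2$ with fewer faces than $\PP$, whose cone vertices have type T and base $b$. Moreover
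$$\Psi(R_1)+\Psi(R_2)=\Psi(\PP)+\frac{4\eps}\pi(\theta+\theta').$$
With apex $b$, the inner triangles of $K$ are those of $R_1$ and $R_2$, and the angle sums required at $x,x'$ are $2\theta,2\theta'$. So if Proposition~\ref{cap} applies to both $R_i$, then
$$\vol(\PP)\geq W_{R_1}(\theta,\theta')+W_{R_2}(\theta,\theta')\geq\Psi(\PP),$$
a contradiction.

The remaining possibility is that $\theta=\theta'=\pi/4$ and, say, $R_1=\BB$. Then $c$ and $c'$ are both thin on side $1$. This side consists of a cusp $\eta$ with link $(y,x,x',y')$ and two faces $y,y'$ of type Q, with links $(c,b,y',\eta,x)$ and $(c',b,y,\eta,x')$.

If $x$ is thin on side $2$, we repeat the argument with the pair $x,c'$. These are thin on opposite sides, so the exception does not arise. The same applies to $x'$. We may therefore assume that neither is thin on side $2$, so that both are large.

By symmetry, assume that the opening of $\eta$ along $y'x$ has $\rho\geq1$. Its ends $x',y$ have types L and Q. A $5$--circuit through $y',\eta,x$ other than the link of $y$ contains $b$ or $c'$, together with a vertex of side $2$. By Lemma~\ref{common}(2), $c$ or $x'$ would then be thin on side $2$, which is not so. Proposition~\ref{cusp} therefore applies. Since $I_Q(1)>\beta+\kappa$, it gives $\vol(\PP)\geq\Psi(\PP)$, a contradiction.

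\emph{Step 2.} By Step 1, no taut circuit has two non--adjacent special vertices. So any taut circuit has $n\leq2$. If $n\leq1$, Lemma~\ref{cut} gives a contradiction because $\beta-\eps>2\kappa$. If $n=2$, it gives a contradiction unless one piece is $\EE$.

In that case the two special vertices are adjacent, so they are faces of $K$. We may label $\EE$ so that the cone vertex is $e_1$ and the circuit is $(\omega,e_2,f_2,f_1,e_4)$. Then $(e_3,e_2,f_2,f_1,e_4)$ is a taut circuit of $K$ in which $e_2$ and $e_4$ are special. This contradicts Step 1.
\end{proof}

\section{Lower bound}\label{lower}

\begin{theorem}\label{right}
Every right--angled polyhedron of finite volume other than $\EE$ satisfies $\vol\geq\Psi$.
\end{theorem}

\begin{proof}
Let $\PP$ be the least counterexample. By Proposition~\ref{nofive}, it has no essential $5$--circuit.

\emph{Case 1: $\PP$ is compact.} The dodecahedron has volume $4.306\ldots>\Psi$, so $\PP$ has a face with $m\geq6$ sides. Among hyperbolic $m$--gons of given area, the regular one has the least perimeter \cite{bezdek}. So this face has a side whose length $\ell$ satisfies $\cosh(\ell/2)\geq\sqrt2\cos(\pi/m)$, and hence $\cosh\ell\geq2$. Let $u,v$ be the faces that meet this edge perpendicularly at its endpoints, and suppose that $j$ of them are pentagons.

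Contract the corresponding edge of $K$; this is Inoue's edge surgery. Since $K$ has no $4$--circuits, (N1) is preserved. The new $4$--circuits come from $5$--circuits through the edge, and by Lemma~\ref{inessential} these are links of $u$ or $v$. So we obtain the nerve of a polyhedron $\PP^*$ with $j$ cusps, and
$$\Psi(\PP)-\Psi(\PP^*)=\beta+j(\beta-\eps).$$
The geometric structure of $\PP^*$ with apex $u$ satisfies the hypothesis of Lemma~\ref{gain}, with $\theta_0=\pi/2$ and $\ell_v=\ell$.

If $j\leq1$, then $\PP^*\neq\EE$ and
$$\vol(\PP)-\vol(\PP^*)\geq\tfrac\pi4\arccosh2>1.034>2\beta-\eps.$$
If $j=2$, then $n=2$, and Lemma~\ref{gain}(2) gives
$$\sinh^2\lambda(\theta)\geq\frac{3(\sec(\theta/2)-1)}{\sqrt2-1}.$$
Using $\lambda\geq\log(2\sinh\lambda)$ and integrating over $[\pi/2,\pi]$, we find
$$\vol(\PP)-\vol(\PP^*)\geq\frac\pi8\log\frac{12}{\sqrt2-1}+2\Lambda\Big(\frac\pi8\Big)-\frac32\Lambda\Big(\frac\pi4\Big)>1.61.$$
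This exceeds $3\beta-2\eps+\kappa$. Either way $\vol(\PP)\geq\Psi(\PP)$.

\emph{Case 2: some cusp $\eta$ lies in three small faces.} Let $\eta$ have link $(a,u,b,v)$ with $u,a,v$ small. Write their links as
$$(\eta,a,t,s,b),\qquad(\eta,u,t,t',v),\qquad(\eta,a,t',s',b).$$
By Lemma~\ref{common}(1), $Z=(s,t,t',s',b)$ is a $5$--cycle whose only possible chords are $st'$, $ts'$ and $ss'$.

If $st'$ is a chord, then $t$ is a cusp. The cycle $(s,t',s',b)$ cannot enclose a cusp, since then $d(s')=4$, contradicting (N3). So $s\sim s'$ and $\PP=\BB$. The chord $ts'$ is symmetric. If $ss'$ is the only chord, then $(s,t,t',s')$ is the link of a cusp and $\PP=\EE$.

Suppose that $Z$ has no chord. By Lemma~\ref{inessential}, its side away from $\eta$ contains exactly one face. If $s$ were a face, then $(u,t,t',s',b)$ would be essential. So $s$ is a cusp, and likewise so is $s'$. Any three consecutive vertices of $Z$ include $s$ or $s'$, so this side contains no cusp. Hence $\PP=\HH$. None of these three polyhedra is a counterexample.

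\emph{Case 3: some cusp $\eta$ lies in at most two small faces.} Label its link $(a,u,b,v)$ so that $\rho\geq1$. If $u$ or $v$ is large, apply Proposition~\ref{cusp} and use
$$I_L(1)>\eps+\kappa,\qquad I_Q(1)>\beta+\kappa,\qquad I_T(1)\geq\beta+\eps.$$

Otherwise $a$ and $b$ are large. Put $\sigma=0.4$ for the first pair $(\beta,\eps)$ and $\sigma=0.56$ for the second. If $1/\rho\geq\sigma$, open $\eta$ along $uv$ instead. This is of type LL, and $I_L(\sigma)>\eps$. If $\rho>1/\sigma$, open $\eta$ along $ab$. By \eqref{numbers},
$$I_Q(1/\sigma)>2\beta-\eps+\kappa,\qquad I_T(1/\sigma)>2\beta+\kappa,\qquad\tfrac53V_3>2\beta+\eps+\kappa.$$

In every case we get $\vol(\PP)\geq\Psi(\PP)$, except possibly when $\PP^*=\EE$ and the type is LL or LT. For type LL, we may assume by the symmetry of $\EE$ that the new edge is $e_1f_1$. Then $(e_4,\eta,f_2,f_3,e_3)$ is an essential $5$--circuit of $K$. For type LT, let $\eta'$ be the second cusp of the end of type T. We may assume that $(a,b,z,p)=(e_1,e_2,e_3,e_4)$, in the notation of the proof of Proposition~\ref{cusp}. Then $(e_4,\eta',e_2,f_2,f_1)$ is an essential $5$--circuit of $K$. Both contradict Proposition~\ref{nofive}.
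\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Increase all the dihedral angles of $\PP$ linearly to $\pi/2$. Andreev's conditions are linear and hold at both ends, so they hold throughout. By Schl\"afli's formula the volume does not increase; see \cite[Section 5]{atkinson}. Now apply Theorem~\ref{right} to both pairs $(\beta,\eps)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{spectrum}]
The inequality is $\vol\geq B_1$ with $N_4=0$, and the finiteness follows. A compact right--angled polyhedron other than the dodecahedron has $N\geq24$, and so has ratio greater than $0.218$. The ratio for the dodecahedron is $0.2153\ldots$.
\end{proof}

\section{Upper bound}\label{upper}

We use the decomposition into orthoschemes that was applied to equiangular polyhedra in \cite{volpoly}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}]
Choose an interior point $p$ of $\PP$. Project it orthogonally to the plane of each face, and then to the line of each edge of that face. Since $\PP$ and its faces are non--obtuse, these projections lie in the faces and edges themselves. This cuts $\PP$ into orthoschemes. A vertex $v$ of degree $d$ belongs to $2d$ of them, and their dihedral angles $\varphi_1,\dots,\varphi_{2d}$ along $pv$ add up to $2\pi$.

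The other two essential angles of the $i$th orthoscheme are at least $\pi/2-\varphi_i$, with equality in both only if $p$ and $v$ are ideal. Decreasing them to this value increases the volume to $\frac12\Lambda(\pi/2-\varphi_i)$. Since $\Lambda$ is concave on $[0,\pi/2]$, the orthoschemes at $v$ have total volume less than $d\,\Lambda(\pi/2-\pi/d)$. This is $3V_3/2$ for $d=3$ and $V_8/2$ for $d=4$.
\end{proof}

\section{Examples and summary}\label{examples}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{sharp}]
All faces of type T are isometric. Gluing two right--angled polyhedra along such faces gives a right--angled polyhedron, and both $N_3-2$ and $N_4-2$ are additive under the gluing. Each of $\BB$ and $\HH$ has two non--adjacent faces of type T. So we may glue $j$ copies of $\HH$ and $k$ copies of $\BB$ in a chain. The result has
$$N_3=2+2j,\qquad N_4=2+j+k,\qquad\vol=jH+kG=B_2.$$
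Together with Theorem~\ref{main}, this proves (1).

The polyhedron $\LL_n$ has $4n$ vertices, and $\vol(\LL_n)\leq\frac54V_3n$ because $C$ is decreasing. This gives the compact case of (2).

Next take the top face of $\LL_n$ as apex, and choose a pentagon adjacent to it. Shrink to cusps the two edges of this pentagon that are perpendicular to the top face, as in Lemma~\ref{openclose}(1). The pentagon becomes a face of type T. The inner triangles are unchanged, and two angle sums drop from $\pi/2$ to $0$. By \eqref{tangent}, the volume grows by at most $\pi/4$ times the total length of the two edges. These lengths stay bounded as the cell $(2\pi/n,\pi/4,\pi/4)$ converges. Gluing on a chain of $j$ copies of $\HH$ gives $N_3=4n-4+2j$ and $N_4=2+j$, with $\vol-B_1$ bounded independently of $n$ and $j$. This proves (2).

Part (3) follows from \cite[Theorems 2.2 and 2.6]{volpoly}. These provide ideal right--angled polyhedra with $\vol/N_4\to V_8/2$, and ideal $\pi/3$--equiangular polyhedra with $\vol/N_3\to3V_3/2$.
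\end{proof}

\subsection{Prismatic $3$--circuits}

\begin{proposition}\label{counter}
For each $n\geq6$ there are compact non--obtuse polyhedra with $2n-4$ vertices, no prismatic $4$--circuits, and arbitrarily small volume.
\end{proposition}

\begin{proof}
Take faces $1,\dots,n$, with $i$ and $j$ adjacent when $|i-j|\leq3$. The vertices are $\{1,2,3\}$, $\{n-2,n-1,n\}$, and all triples $\{i,i+1,i+3\}$ and $\{i,i+2,i+3\}$. The prismatic $3$--circuits are $\{i,i+1,i+2\}$ for $2\leq i\leq n-3$.

The dual graph is chordal. So a prismatic $4$--circuit would be formed from two prismatic $3$--circuits with a common edge, and would be $(i+1,i,i+2,i+3)$. This is not prismatic, because $\{i,i+2,i+3\}$ is a vertex.

For $2\leq i\leq n-2$, let the angle between $i$ and $i+1$ be alternately $\delta$ and $\pi/2-2\delta$. Let all other angles be right. For small $\delta>0$, Andreev's conditions for a compact polyhedron hold. The planes orthogonal to the prismatic $3$--circuits cut it into $n-5$ doubly truncated orthoschemes, with essential angles $(\delta,\pi/2-2\delta,\delta)$ or $(\pi/2-2\delta,\delta,\pi/2-2\delta)$.

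By \cite{kellerhals}, such an orthoscheme with essential angles $a,b,c$ has volume
\begin{multline*}
\tfrac14\big[\Lambda(a+t)-\Lambda(a-t)+\Lambda(c+t)-\Lambda(c-t)\\
+\Lambda(\tfrac\pi2+b-t)+\Lambda(\tfrac\pi2-b-t)+2\Lambda(\tfrac\pi2-t)\big],
\end{multline*}
where $\tan t=(\cos^2b-\sin^2a\sin^2c)^{1/2}/(\cos a\cos c)$. As $\delta\to0$, we have $t\to0$ in the first case and $t\to\pi/2$ in the second. Every argument tends to a multiple of $\pi/2$, where $\Lambda$ vanishes.
\end{proof}

So tetrahedral pieces cannot be counted. The other pieces can.

\begin{corollary}\label{pieces}
Let $\PP$ be trivalent and non--obtuse, of finite volume, with no prismatic $4$--circuits. Cut it along all its prismatic $3$--circuits and shrink the new triangles to vertices. If the pieces other than tetrahedra have $N^{(1)},\dots,N^{(k)}$ vertices, then
$$\vol(\PP)\geq\sum_{i=1}^k\Big(\frac{5V_3}{16}N^{(i)}-2.378\Big).$$
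\end{corollary}

\begin{proof}
The circuits are realized by disjoint orthogonal triangles \cite[Section 4.1]{atkinson}, so the pieces are truncations of generalized polyhedra. They have no prismatic $3$-- or $4$--circuits. By \cite[Theorem 2.2 and Section 5]{atkinson}, the angles of a piece other than a tetrahedron can be increased to $\pi/2$ without increasing its truncated volume. Now apply Corollary~\ref{spectrum}.
\end{proof}

\subsection{Summary}

For right--angled polyhedra, $\max\{B_1,B_2\}$ is the exact minimum of the volume in the range of Theorem~\ref{sharp}(1), and it is asymptotically sharp for every ratio $N_3/N_4$. We have not determined the best additive constants outside that range. In Corollary~\ref{spectrum}, for example, the dodecahedron shows that $2.378$ cannot be replaced by $2.037$.

\end{document}
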